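\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
\newcommand{\m}[1]{\underline{#1}}
\newcommand{\sm}{\wedge}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\boxtimes}
\newcommand{\bx}{\mathbin{\square}}

\title[The equivariant B\"okstedt spectral sequence]{A direct construction of the equivariant B\"okstedt spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamyk, Gerhardt, Hess, Klang, and Kong constructed a spectral sequence that computes the equivariant homology of twisted topological Hochschild homology from Hochschild homology for Green functors. We give a direct proof of their theorem, which uses neither the K\"unneth spectral sequence, nor the general theorem on the homology of proper simplicial spectra, nor twisted bimodules. The proof also shows that their hypothesis on the group action on the coefficient spectrum can be dropped, and that this spectrum need only be a commutative ring up to homotopy.
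\end{abstract}

\maketitle

\section{Introduction}

Many calculations in algebraic $K$-theory proceed by trace methods, and these start from topological Hochschild homology (THH). B\"okstedt \cite{Bok} related the THH of a ring spectrum $R$ to algebra by a spectral sequence
\[
\HH^k_*(H_*(R;k))\Rightarrow H_*(\THH(R);k),
\]
where $k$ is a field.

Both sides have equivariant counterparts. For a finite subgroup $G\subset S^1$, Angeltveit, Blumberg, Gerhardt, Hill, Lawson, and Mandell \cite{ABGHLM} defined the twisted theory $\THH_G(R)$ of a $G$-ring spectrum, and Blumberg, Gerhardt, Hill, and Lawson \cite{BGHL} defined twisted Hochschild homology for Green functors. The main theorem of Adamyk, Gerhardt, Hess, Klang, and Kong \cite[Theorems 1.0.1 and 4.2.7]{AGHKK} connects the two. In this paper we give a simpler proof of that theorem, in the following stronger form. We write $\m{E}_\star(R)$ for the $RO(G)$-graded Green functor $\m{\pi}_\star(E\sm R)$.

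\begin{thm}\label{thm:main}
Fix a finite subgroup $G\subset S^1$ and put $g=e^{2\pi i/|G|}$. Suppose that $R$ is a $G$-ring spectrum, that $E$ is a commutative monoid in the homotopy category of $G$-spectra, and that $\m{E}_\star(R)$ is a flat $\m{E}_\star$-module. Then there is a strongly convergent spectral sequence of Mackey functors
\[
E^2_{s,\star}=\m{\HH}^{\m{E}_\star}_s\big(\m{E}_\star(R),\m{E}_\star(g)\big)\Rightarrow \m{E}_{s+\star}(i_G^*\THH_G(R)),
\]
whose $E^2$-term is Hochschild homology twisted by the automorphism $\m{E}_\star(g)$. If a generator of $G$ acts trivially on $E$, then this $E^2$-term is $\m{\HH}^{\m{E}_\star,G}_s(\m{E}_\star(R))$.
\end{thm}

The theorem of \cite{AGHKK} is the case in which $E$ is a commutative $G$-ring spectrum on which a generator acts trivially. Its proof first rewrites $\THH_G(R)$ as THH with coefficients in a twisted bimodule. It then applies, equivariantly, the theorem of Elmendorf, Kriz, Mandell, and May on the homology of proper simplicial spectra \cite[X.2.9]{EKMM}. The $E^2$-term is identified by a K\"unneth isomorphism, a lemma comparing two twisted module structures, and a diagram chase. The K\"unneth isomorphism is not proved there. It follows from the K\"unneth spectral sequence of Lewis and Mandell \cite[Theorem 1.3]{LM}, which rests on resolutions of structured $E$-modules. We know of no later simplification. Van Niel \cite{VN} quotes the theorem with its original hypotheses, and the recent bar spectral sequence of Chan, Gotliboym, Klang, and Wisdom \cite[Section 3]{CGKW} is obtained from the same two general results.

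We keep B\"okstedt's skeletal filtration, and so obtain the same spectral sequence. The simplification lies in its analysis, which we reduce to three observations.
\begin{enumerate}
\item The twisted cyclic bar construction depends only on a monoid and an endomorphism, so it is compatible with any lax symmetric monoidal functor, such as $\m{E}_\star(-)$. This disposes of the bimodules, the comparison lemma, and the hypothesis on the action.
\item Under flatness, the K\"unneth map is a map of homology theories. It therefore suffices to check it on orbits, where it is the Yoneda isomorphism. No resolutions or structured $E$-modules are needed.
\item Each filtration quotient is obtained from the previous one by a cofiber sequence that the multiplication of $R$ splits. This identifies the $E^1$-term with the normalized Hochschild complex, without a general theorem on simplicial spectra.
\end{enumerate}

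The individual devices are not new. Twisting by a general automorphism appears in \cite[Definition 4.1.3]{Shadow}. The comparison of homology theories in (2) is Adams's argument \cite[Part III, \S12]{Adams}, and the calculation on orbits is a standard property of box products. The splitting in (3) is familiar from Adams resolutions, and the resulting form of the $E^1$-term is well known for nonequivariant homology with field coefficients \cite[Section 4]{AR}. We compute $d^1$ as Segal does in \cite[\S5]{Segal}. Our point is that these devices alone give a complete proof, in less than two pages. We do not revisit the multiplicative structure or the computations of \cite{AGHKK}.

\subsection{Organization}
Section \ref{sec:background} lists the foundational facts that we use and defines both sides of the spectral sequence. The whole proof is in Section \ref{sec:proof}.

\subsection{Notation and Conventions}
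The group $G$ is finite, and $G$-spectra are orthogonal $G$-spectra on a complete universe. A $G$-ring spectrum is a strict associative monoid. We write $\bS$ for the sphere spectrum and $[-,-]$ for maps in the homotopy category, and we omit $\Sigma^\infty$. Homology is formed with the derived smash product. Likewise $\THH_G$ denotes the derived functor, computed as in \cite{ABGHLM} on a cofibrant replacement of the ring.

\section{Twisted Hochschild homology for spectra and Green functors}\label{sec:background}

The topological and algebraic theories are two instances of one construction. We first recall the categories in which it is carried out.

\subsection{Equivariant spectra and Mackey functors}
We use the following standard facts.
\begin{itemize}
\item[(A)] The stable model structure on $G$-spectra is topological and satisfies the pushout-product axiom, and $\bS$ is cofibrant. The unit of a cofibrant $G$-ring spectrum is a cofibration of $G$-spectra. See \cite[Chapter III]{MM} and \cite[Theorem 4.1]{SS}.
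\item[(B)] The orbits $G/H_+$ are compact generators of the homotopy category. For finite $G$-sets $T$, the spectra $T_+$ are self-dual, and the full subcategory that they span is the Burnside category. See \cite{LMS}.
\item[(C)] The $RO(G)$-graded Mackey functors form a closed symmetric monoidal abelian category under the box product $\bx$. So do the modules over a commutative monoid, under the relative box product. Smashing maps together makes the functor $\m{\pi}_\star$, given by $\m{\pi}_\alpha(X)(T)=[S^\alpha\sm T_+,X]$, lax symmetric monoidal. See \cite[Sections 2 and 3, Theorem 5.1]{LM}.
\end{itemize}
Here a Mackey functor is an additive presheaf on the Burnside category, and $\bx$ is Day convolution. The symmetry in (C), which involves units of the Burnside ring, is called the rotating isomorphism in \cite{AGHKK}. Fact (C) is already needed to state Theorem \ref{thm:main}, since it is what makes $\m{E}_\star(R)$ an $\m{E}_\star$-algebra.

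Fix a commutative monoid $E$ in the homotopy category, and abbreviate
\[
h(X)=\m{E}_\star(X),\qquad \bt=\bx_{\m{E}_\star}.
\]
An $\m{E}_\star$-module $M$ is \emph{flat} if $M\bt-$ is exact. The functor $h$ is lax symmetric monoidal, being the composite of $E\sm-$ and $\m{\pi}_\star$. By associativity and symmetry, its pairing is bilinear over $h(\bS)=\m{E}_\star$. The pairing therefore descends to a natural map
\[
\kappa\colon h(Y)\bt h(X)\to h(Y\sm X),
\]
which makes $h$ a lax symmetric monoidal functor to $\m{E}_\star$-modules. We also write $\kappa$ for its iterates.

\subsection{Twisted cyclic bar constructions}

\begin{defn}\label{def:bar}
Let $A$ be a monoid in a symmetric monoidal category, and let $\varphi\colon A\to A$ be a map of monoids. The simplicial object $B_\bullet(A,\varphi)$ has $B_s=A^{\otimes(s+1)}$, with factors numbered $0,\dots,s$. For $i<s$, the face $d_i$ multiplies factors $i$ and $i+1$. The face $d_s$ moves factor $s$ to the front, applies $\varphi$ to it, and multiplies it with factor $0$. The $i$th degeneracy inserts the unit $\eta$ after factor $i$.
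\end{defn}

\begin{defn}
For an $\m{E}_\star$-algebra $A$ with an endomorphism $\varphi$, the \emph{twisted Hochschild homology} $\m{\HH}^{\m{E}_\star}_*(A,\varphi)$ is the homology of the normalized complex of $B_\bullet(A,\varphi)$, that is, of its quotient by the images of the degeneracies. As $\bt$ is right exact, this complex is
\[
C_s(A,\varphi)=A\bt\bar A^{\bt s},\qquad \bar A=\coker(\eta\colon \m{E}_\star\to A),
\]
with differential induced by $\sum_i(-1)^id_i$.
\end{defn}

Now let $G\subset S^1$ and $g=e^{2\pi i/|G|}$. Change of universe is a symmetric monoidal equivalence between the point-set categories of $G$-spectra and of orthogonal spectra with $G$-action \cite[V.1]{MM}. Since $G$ is abelian, multiplication by $g$ is thus a natural automorphism $g_X$ of every $G$-spectrum $X$, and $g_{X\sm Y}=g_X\sm g_Y$. In particular $g_R$ is a ring map when $R$ is a $G$-ring spectrum. One says that $g$ \emph{acts trivially} on $X$ if $g_X$ is equivariantly homotopic to the identity.

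For cofibrant $R$, the spectrum $\THH_G(R)$ is defined as the realization of $B_\bullet(R,g_R)$, with a circle action extending the diagonal action of $G$; see \cite{ABGHLM} or \cite[Section 2]{AGHKK}. Hence
\begin{equation}\label{eq:THH}
i_G^*\THH_G(R)=|B_\bullet(R,g_R)|.
\end{equation}
On the algebraic side, $G$ acts on $h(R)=\m{\pi}_\star(E\sm R)$ through its action on $E\sm R$. When $g$ acts trivially on $E$, this action is $\m{E}_\star$-linear, and the $E^2$-term in \cite{AGHKK} is
\begin{equation}\label{eq:HH}
\m{\HH}^{\m{E}_\star,G}_*(h(R))=\m{\HH}^{\m{E}_\star}_*\big(h(R),\m{\pi}_\star(g_{E\sm R})\big).
\end{equation}

\begin{rem}
The action in \eqref{eq:HH} is the one used in the proof of \cite[Lemma 4.2.5]{AGHKK}. That paper also describes it as the Weyl action, which requires care outside integer degrees. By naturality, $\m{\pi}_\alpha(g_X)$ is precomposition with the action of $g$ on \emph{both} factors of $S^\alpha\sm T_+$. Acting on $T$ alone changes it by the unit $g_{S^\alpha}$ of the Burnside ring. This makes no difference if $\alpha\in\Z$, if $|G|$ is odd, or if $E=H\m{\mathbb{F}}_2$. In general, however, the action on $T$ alone is not $\m{E}_\star$-linear, and so does not define a Hochschild complex over $\m{E}_\star$. For example, if $G=C_2$, $E=R=\bS$, and $\sigma$ is the sign representation, then it fixes the unit but is $-1$ on $\m{\pi}_{\sigma-1}(\bS)(G/e)\cong\Z$.
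\end{rem}

\section{Construction of the spectral sequence}\label{sec:proof}

In this section $G$ is an arbitrary finite group. We prove the K\"unneth isomorphism, construct the spectral sequence for any ring endomorphism, and then specialize to the endomorphism $g_R$.

\subsection{The K\"unneth isomorphism}

\begin{lem}\label{lem:kunneth}
The map $\kappa\colon h(Y)\bt h(X)\to h(Y\sm X)$ is an isomorphism if $h(Y)$ or $h(X)$ is flat.
\end{lem}

\begin{proof}
By symmetry we may assume that $h(Y)$ is flat. As functors of $X$, both sides then take wedges to sums and cofiber sequences to exact sequences. By the five lemma and (B), it suffices to treat $X=S^n\sm T_+$, where $n\in\Z$ and $T$ is an orbit.

Let $L$ be the representable Mackey functor $\m{\pi}_n(X)\cong[(-)_+,T_+]$, placed in degree $n$. For any $G$-spectrum $W$, the pairing of (C) restricts to a map
\[
\theta_W\colon h(W)\bx L\to h(W\sm X).
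\]
We claim that it is an isomorphism. Fix $\alpha\in RO(G)$ and a finite $G$-set $U$, and put $Z=S^{-\alpha}\sm E\sm W$. After cancelling invertible spheres, the value of $\theta_W$ at $U$ in degree $\alpha+n$ is
\[
\int^{V}[V_+,Z]\otimes[U_+,V_+\sm T_+]\to[U_+,Z\sm T_+],\qquad z\otimes f\mapsto(z\sm1)\circ f,
\]
where the coend is over the Burnside category. Self-duality of $T_+$ turns this into the composition map
\[
\int^{V}[V_+,Z]\otimes[(U\times T)_+,V_+]\to[(U\times T)_+,Z],
\]
which is an isomorphism by the Yoneda lemma. This proves the claim.

By associativity of the pairing, $\theta_Y$ is the composite
\[
h(Y)\bx L\cong h(Y)\bt\big(h(\bS)\bx L\big)\xrightarrow{1\bt\theta_{\bS}}h(Y)\bt h(X)\xrightarrow{\ \kappa\ }h(Y\sm X).
\]
Since $\theta_Y$ and $\theta_{\bS}$ are isomorphisms, so is $\kappa$.
\end{proof}

\subsection{The skeletal filtration}

\begin{thm}\label{thm:ss}
Let $R$ be a $G$-ring spectrum whose unit $\eta\colon\bS\to R$ is a cofibration, and let $\varphi\colon R\to R$ be a map of $G$-ring spectra. If $A=h(R)$ is flat, then there is a strongly convergent spectral sequence of Mackey functors
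\[
E^2_{s,\star}=\m{\HH}^{\m{E}_\star}_s(A,h(\varphi))\Rightarrow h_{s+\star}\big(|B_\bullet(R,\varphi)|\big),
\]
with differentials $d^r\colon E^r_{s,\alpha}\to E^r_{s-r,\alpha+r-1}$. Its $E^1$-term is the complex $C_*(A,h(\varphi))$.
\end{thm}

\begin{proof}
Write $B_\bullet=B_\bullet(R,\varphi)$, and let $F_s$ be the $s$-skeleton of $|B_\bullet|$, with $F_s=*$ for $s<0$. Put $N_s=R\sm(R/\bS)^{\sm s}$, and let $q_s\colon B_s\to N_s$ be the quotient map.

The degeneracies into $B_s$ insert units among the last $s$ factors, so the $s$th latching map is $R$ smashed with the pushout product of $s$ copies of $\eta$. The inclusion $F_{s-1}\to F_s$ is a cobase change of the pushout product of $\partial\Delta^s_+\to\Delta^s_+$ with this latching map. By (A) it is a cofibration, and its quotient is $(\Delta^s/\partial\Delta^s)\sm N_s$. Applying $h$ gives an exact couple, and hence a spectral sequence, with
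\[
E^1_{s,\star}=h_{s+\star}(F_s/F_{s-1})\cong h_\star(N_s).
\]

\emph{The $E^1$-term.} We show by induction that
\[
p_s\colon A^{\bt(s+1)}\xrightarrow{\ \kappa\ }h(B_s)\xrightarrow{h(q_s)}h(N_s)
\]
descends to an isomorphism $A\bt\bar A^{\bt s}\cong h(N_s)$. The map $p_0$ is the identity. For $s>0$, consider the cofiber sequence
\[
N_{s-1}\xrightarrow{1\sm\eta}N_{s-1}\sm R\longrightarrow N_s.
\]
Multiplying the last factor $R$ into the first factor of $N_{s-1}$ gives a retraction of $1\sm\eta$. Thus $h(N_s)$ is the cokernel of $h(1\sm\eta)$. Lemma \ref{lem:kunneth} identifies $h(1\sm\eta)$ with
\[
1\bt\eta\colon h(N_{s-1})\bt\m{E}_\star\to h(N_{s-1})\bt A,
\]
so $h(N_s)\cong h(N_{s-1})\bt\bar A$. Under this isomorphism $p_s$ is the product of $p_{s-1}$ and the projection $A\to\bar A$, which completes the induction.

\emph{The differential $d^1$.} Filter $\Delta^s_+\sm B_s$ by the skeleta of $\Delta^s$. The $E^1$-term of this filtration is the cellular chain complex of $\Delta^s$ with coefficients in $h(B_s)$. The characteristic map $\Delta^s_+\sm B_s\to|B_\bullet|$ preserves filtrations. On $E^1$-terms it is $h(q_s)$ on the top cell and, by the definition of realization, $h(q_{s-1}d_i)$ on the $i$th face. Therefore
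\[
d^1\circ h(q_s)=h(q_{s-1})\circ\sum_{i=0}^s(-1)^ih(d_i).
\]
Each face in Definition \ref{def:bar} is composed of multiplications, permutations, and the endomorphism. Since $\kappa$ is natural, associative, and symmetric, it follows that $h(d_i)\circ\kappa=\kappa\circ d_i$, where the face on the right is that of $B_\bullet(A,h(\varphi))$. Hence $d^1p_s=p_{s-1}\sum_i(-1)^id_i$, and $(E^1,d^1)\cong C_*(A,h(\varphi))$.

\emph{Convergence.} By compactness, $h(|B_\bullet|)=\colim_s h(F_s)$. The images $\Phi_s$ of the $h(F_s)$ therefore form an exhaustive filtration, which is complete and Hausdorff because $\Phi_{-1}=0$. Evaluate at a finite $G$-set. Since $F_{-1}=*$, the infinite cycles in $E^1_s$ are the classes that lift to $h(F_s)$, and lifts are unique modulo the image of $h(F_{s-1})$. Such a class is eventually a boundary exactly when it has a lift that vanishes in some $h(F_t)$, or equivalently in the colimit. Thus $E^\infty_s\cong\Phi_s/\Phi_{s-1}$, and the spectral sequence converges strongly.
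\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replace $R$ by a cofibrant $G$-ring spectrum. This changes neither $h(R)$ nor $h(g_R)$, and by (A) the unit is now a cofibration. Theorem \ref{thm:ss} with $\varphi=g_R$ gives the spectral sequence, whose abutment is identified by \eqref{eq:THH}. If a generator acts trivially on $E$, then so does its power $g$. In that case $g_{E\sm R}=g_E\sm g_R\simeq1\sm g_R$, so the $E^2$-term is \eqref{eq:HH}.
\end{proof}

\begin{rem}
Theorem \ref{thm:main} allows the coefficient spectra $MU_{\mathbb{R}}$ and $K\mathbb{R}$. The original hypothesis excludes both, because $g$ acts by $-1$ on the underlying $\pi_2\cong\Z$. For any finite group, the case $\varphi=1$ of Theorem \ref{thm:ss} is a B\"okstedt spectral sequence for the underlying $G$-spectrum of the equivariant THH of Chan, Gerhardt, and Klang \cite{CGK}. A spectral sequence of this kind is suggested at the end of \cite[Section 3]{CGKW}.
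\end{rem}

\end{document}
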